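# On the Capacity of the Weighted Read Channel for All Window Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *weighted read channel* is a model for nanopore sequencers and for transverse reads in racetrack memories. A window of length $\ell$ moves along a sequence in steps of $\delta$ symbols, and only the sum of the symbols in each window is reported. A formula for the capacity was known when $\ell\le 2\delta$ or $\delta\mid\ell$. For the other parameters, only bounds and two numerical values were available. This work determines the capacity for all $\ell$ and $\delta$ and every alphabet size. The number of outputs is shown to equal the weighted number of spanning forests of a graph. It follows that the capacity is given by the spectral radius of an explicit matrix whose order depends only on $\lfloor\ell/\delta\rfloor$. For $2\delta<\ell<3\delta$, this spectral radius is a root of an explicit quintic. We also find the behavior of the capacity for long steps and for long windows, where it converges to a quantity given by the spanning forest entropy of the square lattice. Finally, we construct codes of maximum size with polynomial-time encoding and decoding.

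## I. Introduction

Several storage technologies read a group of adjacent symbols at once. In a nanopore sequencer, the measured current depends on all the nucleotides that occupy the pore [1], [2]. In a racetrack memory, a transverse read returns the number of ones in a segment of the track, and shifting by several positions between reads saves shift operations [3]. The weighted read channel [3], [4] is a common abstraction of these processes. It has also been used to study error correction for nanopore reads [5].

The channel has a window length $\ell$ and a step $\delta$. Its output, the *read vector*, lists the sums of the symbols in the successive windows. For example, if $\ell=5$ and $\delta=2$, then the windows of $\boldsymbol x=110100110$ are $11010$, $01001$ and $00110$, so the read vector is $(3,2,2)$. The sequence $111000101$ has the same read vector, so some information is lost. The *capacity* is the number of bits per input symbol that can be recovered from the output.

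Chee, Vardy, Vu and Yaakobi [3] found the binary capacity when $\ell\le\delta$ and when $\delta\mid\ell$. They proved the lower bound $\frac1\delta\log_2(\delta+1)$ for $\ell>\delta$. They also computed the capacity numerically for $\delta=2$ and $\ell=3,5,7$. Their algorithm, like the one in [2], applies in principle to any fixed parameters, but it has to determinize a new graph for each choice. Yerushalmi, Etzion and Yaakobi [4] obtained a formula for $\delta<\ell<2\delta$. For $\ell>2\delta$ they left the problem open and proved the upper bound

$$\frac1\delta\log_2\frac{m+\sqrt{m^2+4m}}{2},\qquad m=b(\delta-b)+\delta,\quad b=\ell \bmod \delta. \tag{1}$$

When $b=\delta/2$ and $\delta$ grows, the ratio between (1) and the lower bound tends to two.

This work solves all the remaining cases. We regard each input symbol as a flow on an edge of a graph, in such a way that the read vector records exactly the net flow out of each vertex. A classical theorem of Stanley [6] and of Kleitman and Winston [7] then shows that the read vectors are equinumerous with the words whose support contains no cycle. These words can be counted by a transfer matrix, with no determinization. For example, the binary capacity for $\ell=2\delta+b$ and $0<b<\delta$ is $\frac1\delta\log_2\lambda$, where $\lambda$ is the largest real root of

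$$x^3(x-\delta)(x-\delta-1)-b\,\big(\delta x-b(b+1)\big)\big((\delta+1)x-b(b+1)\big).$$

The same correspondence describes the capacity when the parameters are large. For every $\ell>\delta$, the binary channel conveys at most $\log_2(2\delta+4)$ bits per read. Thus, the lower bound of [3] is the one with the correct leading term, and we also find the next term. When $\delta$ and $b$ are fixed and $\ell$ grows, the capacity has a limit, which is determined by the growth rate of the spanning forests of the square lattice.

Section II defines the channel and states the problems. Section III counts the read vectors, and Section IV derives the capacity. Long steps and long windows are treated in Section V. Section VI constructs optimal codes.

## II. Definitions and Preliminaries

Let $\Sigma_q=\{0,\ldots,q-1\}$, where $q\ge2$. Logarithms are to base two. The positions of a sequence are numbered from zero.

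**Definition 1.** Let $\ell,\delta,t$ be positive integers and let $n=\ell+(t-1)\delta$.

- The ***read vector*** of $\boldsymbol x\in\Sigma_q^n$ is $R(\boldsymbol x)=(y_0,\ldots,y_{t-1})$, where $y_i=x_{i\delta}+\cdots+x_{i\delta+\ell-1}$ and the sum is over the integers.
- A ***read code*** is a subset of $\Sigma_q^n$ on which $R$ is injective. The largest size of a read code, which equals the number of read vectors, is denoted by $A_q(n,\ell,\delta)$.
- The ***capacity***, in bits per symbol, is
$$\mathsf{cap}_q(\ell,\delta)\triangleq\limsup_{t\to\infty}\frac{\log A_q(n,\ell,\delta)}{n}.$$

The cases $\ell\le\delta$ and $\delta\mid\ell$ are settled for every $q$ in [3], [4]. Hence, we assume throughout that

$$\ell=a\delta+b,\qquad a\ge1,\qquad 0<b<\delta,$$

and we write

$$u=(q-1)(\delta-b),\qquad v=(q-1)b,\qquad s=u+v=(q-1)\delta.$$

All graphs in this paper are finite, and they may have loops and parallel edges. Each edge $e$ has a positive integer weight $c_e$ and a fixed direction. The graphs obtained by deleting and by contracting $e$ are denoted by $G-e$ and $G/e$.

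**Definition 2.** Let $G=(V,E)$ be a graph.

- A ***forest*** is a subset of $E$ that contains no cycle, where directions are ignored. A loop and a pair of parallel edges count as cycles. The ***forest number*** of $G$ is
$$Z(G)\triangleq\sum_{F\text{ forest}}\ \prod_{e\in F}c_e.$$
- A ***flow*** is an integer vector $\boldsymbol x=(x_e)_{e\in E}$ with $0\le x_e\le c_e$ for all $e$. Its ***divergence*** $\partial\boldsymbol x\in\mathbb Z^V$ is given at each vertex by the total flow leaving the vertex minus the total flow entering it. The set of all divergences of flows is denoted by $D(G)$.
- An ***augmenting path*** for $\boldsymbol x$ is a path in which every edge traversed forward has $x_e<c_e$, and every edge traversed backward has $x_e>0$.

The forest number is multiplicative over connected components. It does not change when parallel edges are replaced by one edge whose weight is the sum of their weights. Furthermore, if $G'$ is obtained from $G$ by deleting a set $E'$ of edges, then

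$$Z(G')\le Z(G)\le Z(G')\prod_{e\in E'}(1+c_e), \tag{2}$$

because every forest of $G$ is the union of a forest of $G'$ and a subset of $E'$.

**Definition 3.** Place the points $0,1,\ldots,a$ on a circle in this order. A partition of these points is ***non-crossing*** if no chord joining two points of one block crosses a chord joining two points of another block. The set of non-crossing partitions is denoted by $\mathcal N_a$. Its size is the Catalan number $\frac1{a+2}\binom{2a+2}{a+1}$.

Our goals are the following.

**Problem 1.** Determine $A_q(n,\ell,\delta)$ and $\mathsf{cap}_q(\ell,\delta)$ for all parameters.

**Problem 2.** Construct a read code of size $A_q(n,\ell,\delta)$ that can be encoded and decoded efficiently.

## III. The Number of Read Vectors

This section solves the first part of Problem 1. We associate a graph with the channel and then count the divergences of its flows.

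### A. The Read Graph

Position $p$ belongs to window $i$ if and only if $L(p)\le i<U(p)$, where

$$L(p)=\max\Big\{0,\Big\lfloor\frac{p-\ell}{\delta}\Big\rfloor+1\Big\},\qquad U(p)=\min\Big\{t,\Big\lfloor\frac p\delta\Big\rfloor+1\Big\}.$$

Since $\ell>\delta$, every position belongs to some window, and so $L(p)<U(p)$.

**Definition 4.** The ***read graph*** $G_t$ has the vertices $0,1,\ldots,t$. For each position $0\le p<n$, it has an edge $e_p$ of weight $q-1$, directed from $L(p)$ to $U(p)$.

The flows on $G_t$ are exactly the sequences in $\Sigma_q^n$. The next example illustrates the result of this section.

**Example 1.** Let $q=2$, $\ell=3$, $\delta=2$ and $t=2$, so that $n=5$. The read vector is $(x_0+x_1+x_2,\ x_2+x_3+x_4)$. Every pair in $\{0,1,2,3\}^2$ occurs, except for $(0,3)$ and $(3,0)$, so there are $14$ read vectors. The graph $G_2$ has two edges from $0$ to $1$, one edge from $0$ to $2$, and two edges from $1$ to $2$. It has one empty forest, five forests with one edge, and eight forests with two edges. Thus, $Z(G_2)=14$ as well.

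### B. Counting the Divergences

For distinct vertices $i$ and $j$, let $\boldsymbol d_{ij}\in\mathbb Z^V$ have the entry $1$ at $i$, the entry $-1$ at $j$, and zeros elsewhere. Sending one unit along an augmenting path from $i$ to $j$ produces a new flow and adds $\boldsymbol d_{ij}$ to the divergence. The next lemma is a standard converse.

**Lemma 1.** If two flows satisfy $\partial\boldsymbol x'=\partial\boldsymbol x+k\boldsymbol d_{ij}$ with $k\ge1$, then $\boldsymbol x$ has an augmenting path from $i$ to $j$.

*Proof:* Let $S$ be the set of vertices that can be reached from $i$ by augmenting paths. Every edge leaving $S$ has $x_e=c_e$, and every edge entering $S$ has $x_e=0$. Hence, $\boldsymbol x$ maximizes the sum of the divergence over $S$. If $j\notin S$, then this sum is larger by $k$ for $\boldsymbol x'$, which is a contradiction. ∎

The following lemma is the theorem of Stanley [6] and of Kleitman and Winston [7], stated in terms of flows. We include the proof because it is turned into an encoder in Section VI.

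**Lemma 2** ([6], [7])**.** Every graph $G$ satisfies $|D(G)|=Z(G)$.

*Proof:* We use induction on the number of edges. If there are no edges, both sides equal one. Deleting a loop changes neither side. Hence, let $e$ be an edge from $i$ to $j\ne i$, and let $\boldsymbol d=\boldsymbol d_{ij}$. Then

$$D(G)=D(G-e)+\{0,\boldsymbol d,\ldots,c_e\boldsymbol d\}.$$

Partition $\mathbb Z^V$ into the lines $\boldsymbol z+\mathbb Z\boldsymbol d$. Two vectors lie on the same line if and only if they become equal when the coordinates $i$ and $j$ are replaced by their sum. This replacement maps the divergence of a flow on $G-e$ to the divergence of the same flow on $G/e$. Therefore, the lines that meet $D(G-e)$ are in bijection with $D(G/e)$.

By Lemma 1, applied to $G-e$, each of these lines meets $D(G-e)$ in a set of consecutive points. Passing from $D(G-e)$ to $D(G)$ adds exactly the next $c_e$ points on the line. It follows that

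$$|D(G)|=|D(G-e)|+c_e\,|D(G/e)|.$$

The forest number satisfies the same recursion, as is seen by separating the forests that avoid $e$ from those that contain it. ∎

**Theorem 1.** For every $t\ge1$, it holds that $A_q(n,\ell,\delta)=Z(G_t)$. Equivalently, the number of read vectors equals the number of words $\boldsymbol k\in\Sigma_q^n$ for which $\{e_p:k_p\neq0\}$ is a forest.

*Proof:* Let $R(\boldsymbol x)=(y_0,\ldots,y_{t-1})$ and set $y_{-1}=y_t=0$. The symbol $x_p$ contributes to $y_i$ exactly when $L(p)\le i<U(p)$. Hence, for $0\le i\le t$,

$$y_i-y_{i-1}=\sum_{p:\,L(p)=i}x_p-\sum_{p:\,U(p)=i}x_p=(\partial\boldsymbol x)_i. \tag{3}$$

Thus, $R(\boldsymbol x)$ and $\partial\boldsymbol x$ determine each other, and the first claim follows from Lemma 2. The second claim holds since each forest $F$ is the support of $(q-1)^{|F|}$ words. ∎

## IV. The Capacity of the Read Channel

### A. Removing the Boundary

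Away from its two end vertices, the read graph is periodic. Let $H_m$ be the graph on the vertices $1,\ldots,m$ that has a *short edge* of weight $u$ between every two vertices at distance $a$, and a *long edge* of weight $v$ between every two vertices at distance $a+1$.

**Lemma 3.** For $t\ge2$, it holds that $Z(H_{t-1})\le A_q(n,\ell,\delta)\le q^{2\ell}Z(H_{t-1})$.

*Proof:* The edge $e_p$ meets the vertex $0$ if and only if $p<\ell$. It meets the vertex $t$ if and only if $p\ge n-\ell$. Delete these two vertices together with their edges, of which there are at most $2\ell$.

For a remaining edge, write $p=(j-1)\delta+r$ with $0\le r<\delta$. Then $U(p)=j$. Moreover, $L(p)=j-a$ if $r\ge b$, and $L(p)=j-a-1$ if $r<b$. Hence, in $\{1,\ldots,t-1\}$, vertices at distance $a$ are joined by $\delta-b$ parallel edges, and vertices at distance $a+1$ are joined by $b$ parallel edges. Merging the parallel edges gives $H_{t-1}$. The claim follows from (2) and Theorem 1. ∎

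It remains to find the growth rate of $Z(H_m)$. We build a forest one vertex at a time and remember which of the last $a+1$ vertices are connected to each other. This is the usual transfer matrix method for forests on a strip; see, e.g., [8], [9]. We begin with the smallest case.

**Example 2.** Let $a=1$. The last two vertices are either not connected or connected. The next vertex can be joined to the older one by a long edge, and to the newer one by a short edge. It can be joined to both only if they are not yet connected. In this order of the two states, the matrix of transition weights is

$$\begin{pmatrix}1+v&u(1+v)\\ 1&u+v\end{pmatrix}.$$

For $q=2$, its characteristic polynomial is $x^2-(\ell+1)x+b(b+1)$. Together with Lemma 3, this recovers the formula of [4] for $\delta<\ell<2\delta$.

### B. The General Case

**Definition 5.** Let $\pi\in\mathcal N_a$. A ***move*** from $\pi$ performs one of the following operations, and then renames every point $i$ as $i-1 \bmod (a+1)$.

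1. With weight $1$: detach $0$ from its block, making it a singleton.
2. With weight $v$: leave $\pi$ unchanged.
3. With weight $u$: detach $0$ from its block, and then add it to the block of $1$.
4. With weight $uv$: merge the blocks of $0$ and $1$. This operation is allowed only if these blocks are different.

Let $M_a(u,v)$ be the matrix whose $(\pi,\pi')$ entry is the total weight of the moves from $\pi$ to $\pi'$. Denote its spectral radius by $\lambda_a(u,v)$.

**Lemma 4.** Every move from a partition in $\mathcal N_a$ leads to a partition in $\mathcal N_a$, and the matrix $M_a(u,v)$ is primitive.

*Proof:* Rotating the circle and detaching a point cannot create a crossing. Suppose that the blocks of two neighboring points are merged, and consider a chord of a third block. Each of the two blocks lies on one side of this chord. The two neighboring points lie on the same side, and hence so does the merged block. This proves the first claim.

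The second move is a rotation. By combining it with the first and fourth moves, we can detach any point, and we can merge the blocks of any two neighboring points. In particular, the partition with one block can be reached from every partition.

Conversely, we show by induction on the number of blocks that every $\pi\in\mathcal N_a$ can be reached from the partition with one block. If $\pi$ has at least two blocks, then one of its blocks, $I$, consists of consecutive points on the circle. Merging $I$ with the block of the point that follows it gives a partition $\pi'\in\mathcal N_a$ with fewer blocks, which can be reached by induction. From $\pi'$ we obtain $\pi$ by detaching the points of $I$ and then merging them with each other.

Thus, the matrix is irreducible. It is primitive because the first move takes the partition into singletons to itself. ∎

The next theorem completes the solution of Problem 1.

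**Theorem 2.** Let $\ell=a\delta+b$, where $a\ge1$ and $0<b<\delta$. For every $q\ge2$,

$$\mathsf{cap}_q(\ell,\delta)=\frac1\delta\log\lambda_a\big((q-1)(\delta-b),\,(q-1)b\big).$$

*Proof:* Let $m\ge a+1$, and rename the vertices $m-a,\ldots,m$ of $H_m$ as $0,\ldots,a$. The *state* of a forest of $H_m$ is the partition of these vertices according to its connected components.

The graph $H_{m+1}$ has one new vertex. It is joined to $0$ by a long edge of weight $v$, and to $1$ by a short edge of weight $u$. A forest of $H_m$ can be extended by neither edge, by the long edge alone, or by the short edge alone. It can be extended by both edges if and only if $0$ and $1$ are in different components. Every forest of $H_{m+1}$ is obtained exactly once in this way.

To find the new state, discard the vertex $0$, put the new vertex in its place on the circle, and rotate. The four extensions, in the order listed, then become the four moves of Definition 5, with the same weights.

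The graph $H_{a+1}$ has a single edge, so the states of its two forests are non-crossing. Let $\boldsymbol h$ be the row vector, indexed by $\mathcal N_a$, that lists the weights of these forests according to their states. By induction,

$$Z(H_m)=\boldsymbol h\,M_a(u,v)^{m-a-1}\,\boldsymbol 1,$$

where $\boldsymbol 1$ is the all-ones column vector. The vector $\boldsymbol h$ is nonnegative and nonzero. Hence, Lemma 4 and the Perron–Frobenius theorem [10] give

$$\lim_{m\to\infty}\frac1m\log Z(H_m)=\log\lambda_a(u,v). \tag{4}$$

The theorem follows from Lemma 3, since $n/t\to\delta$. ∎

For each $a$, the characteristic polynomial of $M_a(u,v)$ is a single polynomial in $x,u,v$ with integer coefficients. It gives the capacity for all $\delta$, $b$ and $q$ at once. The next corollary evaluates it in the first range that was open.

**Corollary 1.** If $2\delta<\ell<3\delta$, then $\mathsf{cap}_q(\ell,\delta)=\frac1\delta\log\lambda$, where $\lambda$ is the largest real root of

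$$x^3(x-s)(x-s-1)-v\,\big(sx-v(v+1)\big)\big((s+1)x-v(v+1)\big).$$

*Proof:* Let $w=v+1$. Order the partitions in $\mathcal N_2$ as $0|1|2$, $\ 01|2$, $\ 0|12$, $\ 02|1$, $\ 012$. Definition 5 gives

$$M_2(u,v)=\begin{pmatrix}w&0&0&uw&0\\ 1&0&0&s&0\\ 0&w&0&0&uw\\ 1&0&v&u&uv\\ 0&1&0&0&s\end{pmatrix}.$$

We compute $\det(xI-M_2)$ by taking the Schur complement with respect to all the states except the fourth. The principal minor on these states is $x^2(x-w)(x-s)$. Solving the corresponding rows of $M_2\boldsymbol f=x\boldsymbol f$ with $f_4=1$ gives

$$f_1=\frac{uw}{x-w},\qquad f_2=\frac{sx-vw}{x(x-w)},\qquad f_5=\frac{f_2}{x-s},\qquad f_3=\frac{w(x-v)f_2}{x(x-s)}.$$

Therefore,

$$\det(xI-M_2)=x^2(x-w)(x-s)\,\big(x-u-f_1-vf_3-uvf_5\big).$$

This equals the stated polynomial, because

$$x-u-f_1=\frac{x(x-s-1)}{x-w}\qquad\text{and}\qquad f_3+uf_5=\frac{\big((s+1)x-vw\big)f_2}{x(x-s)}.$$

The claim now follows from Theorem 2. ∎

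Table I compares Corollary 1 with the earlier bounds. The capacity in its first row agrees with the value computed in [3].

**TABLE I.** The binary capacity for $2\delta<\ell<3\delta$ and $\delta\le4$, to four decimal places.

| $\delta$ | $\ell$ | Lower bound [3] | Capacity | Upper bound [4] |
|---|---|---|---|---|
| 2 | 5 | 0.7925 | 0.9258 | 0.9613 |
| 3 | 7 | 0.6667 | 0.7702 | 0.8498 |
| 3 | 8 | 0.6667 | 0.7745 | 0.8498 |
| 4 | 9 | 0.5805 | 0.6601 | 0.7449 |
| 4 | 10 | 0.5805 | 0.6765 | 0.7884 |
| 4 | 11 | 0.5805 | 0.6655 | 0.7449 |

The lower bound of [3] is attained when $\delta\mid\ell$. The following corollary shows that it is attained for no other $\ell>\delta$.

**Corollary 2.** If $\ell>\delta$ and $\delta\nmid\ell$, then $\mathsf{cap}_q(\ell,\delta)>\frac1\delta\log\big((q-1)\delta+1\big)$.

*Proof:* Every row of $M_a(u,v)$ sums to $s+1$ or to $s+1+uv$, and both values occur. The spectral radius of an irreducible nonnegative matrix with unequal row sums is strictly larger than its smallest row sum [10]. ∎

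## V. The Capacity for Long Steps and Long Windows

The order of $M_a(u,v)$ grows with $a$. This section gives estimates that do not involve this matrix.

### A. Long Steps

For positive $u$ and $v$, define

$$\mu_a(u,v)\triangleq\frac1{2\pi}\int_0^{2\pi}\log\Big(2u\,(1-\cos a\theta)+2v\,\big(1-\cos(a+1)\theta\big)\Big)\,d\theta.$$

**Theorem 3.** It holds that $\mu_a(u,v)\le\delta\cdot\mathsf{cap}_q(\ell,\delta)\le\mu_a(u+1,v+1)$.

*Proof:* For $m\ge2a+3$, let $\widetilde H_m$ be the graph on $\mathbb Z_m$ with the edges $\{i,i+a\}$ of weight $u$ and the edges $\{i,i+a+1\}$ of weight $v$. It is connected, and it is obtained from $H_m$ by adding $2a+1$ edges. By (2), (4) and Theorem 2,

$$\lim_{m\to\infty}\frac1m\log Z(\widetilde H_m)=\delta\cdot\mathsf{cap}_q(\ell,\delta).$$

Let $T_m(u,v)$ be the sum, over the spanning trees of $\widetilde H_m$, of the product of the edge weights. Every forest is contained in a spanning tree. Also, the total weight of all the subsets of a spanning tree $T$ is $\prod_{e\in T}(1+c_e)$. Hence,

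$$T_m(u,v)\le Z(\widetilde H_m)\le T_m(u+1,v+1).$$

It remains to show that $\frac1m\log T_m(u,v)\to\mu_a(u,v)$ for all positive $u$ and $v$. The weighted Laplacian of $\widetilde H_m$ is circulant. Its eigenvalues are $g(\omega)$ for the $m$-th roots of unity $\omega$, where

$$g(z)=u\,|1-z^a|^2+v\,|1-z^{a+1}|^2.$$

By the matrix-tree theorem, $T_m(u,v)=\frac1m\prod_{\omega\ne1}g(\omega)$.

Write $g(z)=|1-z|^2\psi(z)$, where

$$\psi(z)=u\,|1+\cdots+z^{a-1}|^2+v\,|1+\cdots+z^{a}|^2.$$

The two sums differ by $z^a$, so $\psi$ is positive on the unit circle. Since $\prod_{\omega\neq1}|1-\omega|=m$, we get $T_m(u,v)=m\prod_{\omega\ne1}\psi(\omega)$. By convergence of Riemann sums, $\frac1m\log T_m(u,v)$ tends to the mean of $\log\psi$ over the circle. This mean equals $\mu_a(u,v)$, because the mean of $\log|1-z|$ is zero. ∎

**Corollary 3.** Let $\beta=b/\delta$. Then

$$0\le\delta\cdot\mathsf{cap}_q(\ell,\delta)-\log s-\mu_a(1-\beta,\beta)\le\log\Big(1+\frac1{\min\{u,v\}}\Big).$$

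Moreover, $\delta\cdot\mathsf{cap}_q(\ell,\delta)\le\log(2s+4)$.

*Proof:* The function $\mu_a$ increases in both arguments, and $\mu_a(\gamma u,\gamma v)=\log\gamma+\mu_a(u,v)$ for $\gamma>0$. The first claim follows from Theorem 3, since $(u,v)=s\,(1-\beta,\beta)$. For the second claim, Jensen's inequality gives $\mu_a(u+1,v+1)\le\log(2u+2v+4)$. ∎

Thus, if $\beta$ stays away from $0$ and $1$, the number of bits per read is known up to an error of $O(1/(q\delta))$, uniformly in $a$. For $q=2$ this number is $\log\delta+O(1)$, whereas (1) allows $2\log\delta-O(1)$ bits per read.

### B. Long Windows

Let $Q_{r,k}$ be the rectangular grid with $r$ columns and $k$ rows, in which vertical edges have weight $u$ and horizontal edges have weight $v$. The ***forest entropy*** of the square lattice is

$$\varphi(u,v)\triangleq\lim_{N\to\infty}\frac{\log Z(Q_{N,N})}{N^2}.$$

The existence of this limit is well known, and it also follows from the next proof.

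**Theorem 4.** It holds that

$$\Big|\,\mathsf{cap}_q(a\delta+b,\delta)-\frac{\varphi(u,v)}{\delta}\Big|\le\frac{\log(1+v)}{a\delta}.$$

In particular, for fixed $\delta$, $b$ and $q$, the capacity converges to $\varphi(u,v)/\delta$ as $a\to\infty$.

*Proof:* By (2), the sequence $\log Z(Q_{a,k})$ is superadditive in $k$ and grows at most linearly. Hence, the limit

$$\varphi_a=\lim_{k\to\infty}\frac{\log Z(Q_{a,k})}{ak}$$

exists. Let $\varepsilon_a=\frac1a\log(1+v)$. We show that both $\log\lambda_a(u,v)$ and $\varphi(u,v)$ lie in $[\varphi_a,\varphi_a+\varepsilon_a]$. The theorem then follows from Theorem 2.

First, consider $H_{ak}$. Write each vertex as $1+ya+x$, where $0\le x<a$ and $0\le y<k$, and draw it at the point $(x,y-x)$. The short edges become vertical unit segments. A long edge whose smaller end has $x<a-1$ becomes a horizontal unit segment. Delete the other long edges, of which there are at most $k$. The remaining graph is the subgraph of the square lattice induced by the drawn points. It contains a copy of $Q_{a,k-a+1}$ and is contained in a copy of $Q_{a,k+a-1}$. Letting $k\to\infty$ and using (2) and (4), we obtain

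$$\varphi_a\le\log\lambda_a(u,v)\le\varphi_a+\varepsilon_a.$$

Next, consider $Q_{N,N}$. Deleting at most $N^2/a$ horizontal edges splits it into $\lfloor N/a\rfloor$ copies of $Q_{a,N}$ and a remainder with $O(aN)$ edges. By (2), every limit point of $N^{-2}\log Z(Q_{N,N})$ lies in $[\varphi_a,\varphi_a+\varepsilon_a]$. This holds for every $a$, and $\varepsilon_a\to0$. Thus, the limit exists and lies in each of these intervals. ∎

Since $\varphi(u,v)=\varphi(v,u)$, the residues $b$ and $\delta-b$ have the same limiting capacity. Table I shows that their capacities can differ for finite $\ell$.

**Example 3.** For $q=\delta=2$, the capacities for $\ell=3,5,7$ are approximately $0.886$, $0.926$ and $0.936$ [3]. By Theorem 4, the capacities for odd $\ell$ converge to $\frac12\log\kappa$, where $\kappa=2^{\varphi(1,1)}$ is the growth constant of the spanning forests of the square lattice. It is proved in [9] that $3.64497\le\kappa\le3.74101$. Hence, the limit lies between $0.932$ and $0.952$.

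## VI. Optimal Read Codes

This section solves Problem 2. Call a word $\boldsymbol k\in\Sigma_q^n$ ***acyclic*** if $\{e_p:k_p\ne0\}$ is a forest of $G_t$. Although the acyclic words are as numerous as the read vectors, distinct acyclic words can have the same read vector. We therefore map the message to an acyclic word, and then map this word to a channel input by following the proof of Lemma 2.

**Theorem 5.** For every fixed $a$, there is a read code of size $A_q(n,\ell,\delta)$ that can be encoded, and decoded from the read vector, in time polynomial in $n$ and $q$.

*Proof:* *From messages to acyclic words.* The functions $L$ and $U$ are nondecreasing. Hence, a vertex that meets both an edge before $e_p$ and an edge from $e_p$ onward lies between $L(p)$ and $U(p)$. There are at most $a+2$ such vertices. The number of acyclic completions of an acyclic prefix $(k_0,\ldots,k_{p-1})$ depends only on $p$ and on the partition of these vertices into components.

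For fixed $a$, these numbers form a table with $O(n)$ entries, which can be computed by backward induction on $p$. Enumerative coding [11] then gives a bijection between $\{1,\ldots,Z(G_t)\}$ and the acyclic words, computable in polynomial time in both directions.

*From acyclic words to inputs.* We define the map for any graph $G$ with ordered edges. Let $\boldsymbol k$ be an integer vector with $0\le k_e\le c_e$ whose support is a forest. A flow $\Phi_G(\boldsymbol k)$ is defined recursively, and it is empty if $G$ has no edges. Let $e$ be the last edge, directed from $i$ to $j$, and let $\boldsymbol k'$ be $\boldsymbol k$ with its last entry removed.

1. If $k_e=0$, take the flow $\Phi_{G-e}(\boldsymbol k')$ and set $x_e=0$.
2. If $k_e>0$, then $i\neq j$ and the support of $\boldsymbol k'$ is a forest of $G/e$. Regard $\Phi_{G/e}(\boldsymbol k')$ as a flow on $G-e$. Augment it along paths from $i$ to $j$ in $G-e$ until no augmenting path remains. Then set $x_e=k_e$.

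We claim that $\boldsymbol k\mapsto\partial\Phi_G(\boldsymbol k)$ is a bijection onto $D(G)$. By induction, the vectors in the first case are mapped bijectively onto $D(G-e)$. In the second case, again by induction, the vectors $\boldsymbol k'$ correspond bijectively to the lines in direction $\boldsymbol d_{ij}$ that meet $D(G-e)$. By Lemma 1, the augmentations move the divergence to the last point of $D(G-e)$ on the chosen line. The value $k_e$ then selects one of the next $c_e$ points. As shown in the proof of Lemma 2, these are exactly the points of $D(G)\setminus D(G-e)$ on that line. This proves the claim.

By (3), the image of $\Phi_{G_t}$ is therefore a read code, and by Theorem 1 it has the maximum size. The recursion has $n$ levels, and each level requires at most one maximum flow computation.

*Decoding.* The read vector gives the divergence $\boldsymbol z$ by (3). If the last edge $e$ is a loop, then $k_e=0$. Otherwise, $k_e$ is the least $k\ge0$ for which $\boldsymbol z-k\boldsymbol d_{ij}\in D(G-e)$. Finding it takes at most $q$ membership tests, each of which is a maximum flow problem.

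If $k_e=0$, the decoder continues with $G-e$ and $\boldsymbol z$. If $k_e>0$, it continues with $G/e$, after replacing the coordinates $i$ and $j$ of $\boldsymbol z$ by their sum. After $n$ steps the acyclic word is known, and enumerative decoding returns the message. ∎

## VII. Conclusion

We have shown that the outputs of the weighted read channel are counted by the forests of a graph. This determines the capacity for every window length, step and alphabet size, including the range $\ell>2\delta$ that was left open in [4]. It also gives the behavior of the capacity for long steps and long windows, and yields efficient codes of maximum size.

Two questions remain. The values in Example 3 suggest that the capacity increases with $a$ when $\delta$ and $b$ are fixed, and we have not proved this. In addition, the two-dimensional read channel of [4] is not covered here. In that channel, a symbol contributes to a rectangle of reads rather than to an interval, so it no longer corresponds to a single edge.
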